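\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.}}{\hfill$\square$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\db}{\overline\partial}
\newcommand{\nb}{\overline\nabla}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\newcommand{\hcA}{\widehat{\mathcal A}}
\newcommand{\hcB}{\widehat{\mathcal B}}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\fu}{\mathfrak u}
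\newcommand{\Ul}{U_{\mathfrak l}}
\newcommand{\sG}{\mathsf G}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\qgr}{\operatorname{\mathsf{qgr}}}
\newcommand{\QGr}{\operatorname{\mathsf{QGr}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}

\title{Noncommutative GAGA for quantum flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compare the holomorphic modules of Beggs and Smith with noncommutative
projective algebraic geometry. For every quantum irreducible flag variety and
every $\theta$-deformed projective space, the bounded derived category of
coherent sheaves is equivalent to the homotopy category of cohesive modules over
the smooth Dolbeault algebra. With modules taken on the appropriate side, every
holomorphic vector bundle, equivariant or not, comes from a unique coherent sheaf
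with the same cohomology. We classify all smooth holomorphic vector bundles on
the quantum projective line. The main estimate also shows that the
Dolbeault--Dirac operator of every quantum irreducible flag variety has compact
resolvent.
\end{abstract}

\section{Introduction}

\subsection{Philosophy}

Serre's GAGA theorem has two halves. The first says that an algebraic sheaf keeps
its cohomology when it is viewed analytically. The second says that there are no
other analytic objects: a $\db$-operator of square zero on a smooth vector
bundle, however it was produced, comes from algebra. The second half requires one
to solve a differential equation.

Beggs and Smith \cite{BS} attach a category ${\sf Hol}(A)$ of holomorphic modules
$(E,\nb)$, and cohomology groups $H^i(E,\nb)$, to a $*$-algebra $A$ with an
integrable almost complex structure. Under flatness hypotheses they show that the
category is abelian and that the cohomology has long exact sequences. They ask
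\cite[\S4.3 and \S7.1(13)]{BS} how this theory is related to the sheaf theory of
a noncommutative projective variety, and they offer two families of test cases:
quantum irreducible flag varieties and $\theta$-deformed projective spaces.

We prove both halves of GAGA, in derived form, for both families. Even
classically the second half fails for polynomial functions, because the solution
$e^f$ of $\db g=g\,\db f$ is not a polynomial. We therefore use smooth functions.

\subsection{Overview of the paper}

Let $G/P$ be an irreducible flag variety of dimension $d$ and let $q>1$. Write
$R$ for its quantized homogeneous coordinate ring, $X=\mathrm{Proj_{nc}}R$, and
$\qgr R\subset\QGr R$ for the categories of coherent and quasi-coherent sheaves
on $X$. Let $B=\bigoplus_{n\in\Z}B_n$ be the $*$-subalgebra of $\cO(G_q)$
generated by $R$. The algebra $A=B_0$ carries the Heckenberger--Kolb calculus.
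A hat denotes the smooth completion of \S\ref{ss.smooth}, and
$E(n)=\hB_n\otimes_{\hA}E$.

Following Block \cite{Bl}, a {\sf cohesive module} is a differential graded
$\Omega^{0,\bullet}\hA$-module whose underlying graded module is
$\Omega^{0,\bullet}\hA\otimes_{\hA}E^\bullet$, where $E^\bullet$ is a bounded
family of finitely generated projective modules. We write $\sP$ for their
homotopy category, which is triangulated. Holomorphic vector bundles are the
cohesive modules with $E^\bullet=E^0$.

\begin{theorem}\label{thm.main}
Taking the Dolbeault complexes of all twists gives an equivalence of triangulated
categories $\Gamma:\sP\to D^b(\qgr R)$. This holds both for left modules and for
right modules.
\end{theorem}

In analogy with \cite{Pa}, call a holomorphic $\hA$-module {\sf coherent} if its
underlying module has a finite resolution by finitely generated projectives.

\begin{theorem}\label{thm.modules}
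Let $(E,\nb)$ be a coherent holomorphic left $\hA$-module, for example a
holomorphic vector bundle.
\begin{enumerate}
\item $H^i(E(n),\nb)=0$ for $i>0$ and $n\gg0$.
\item The sheaf $\Gamma_*E$ defined by $\bigoplus_nH^0(E(n),\nb)$ is coherent,
and $H^i(E,\nb)\cong H^i(X,\Gamma_*E)$ for all $i$. These spaces are finite
dimensional.
\item $\Gamma_*$ is an equivalence from coherent holomorphic left modules to the
full subcategory of $\qgr R$ consisting of those $M$ with $\Tor^R_j(\hB,M)=0$ for
$j>0$. Its inverse is $M\mapsto\big((\hB\otimes_RM)_0,\db\otimes1\big)$.
\end{enumerate}
\end{theorem}

Replacing $q$ by $q^{-1}$ replaces our algebras by their opposites, so Theorem
\ref{thm.main} covers every positive $q\ne1$. The choice of side in Theorem
\ref{thm.modules} is necessary: the theorem is false for right modules
(\S\ref{ss.line}).

Section \ref{s.alg} contains the algebra we need. Section \ref{s.est} proves a
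sharp estimate for the inverse of $\db$. Section \ref{s.AB} uses it to construct
holomorphic sections, and Section \ref{s.gaga} proves the two theorems. In
\S\ref{ss.theta} we extend them to $\theta$-deformations, where holomorphic
vector bundles correspond exactly to locally free sheaves. In \S\ref{ss.line} we
classify the holomorphic vector bundles on the quantum projective line.

For the quantum projective line the $\Tor$ condition in Theorem
\ref{thm.modules}(3) holds for every $M$. We have not been able to decide whether
this is so in higher dimensions; see \S\ref{ss.question}.

\subsection{Relation to other work}

The model for a result of this kind is the description of holomorphic bundles on
noncommutative two-tori by Polishchuk and Schwarz \cite{PS,Po}.

For quantum flag varieties the cohomology of equivariant bundles is understood.
Borel--Weil and Kodaira vanishing theorems for the standard line bundles appear
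in \cite{KLS,CDO,OSR}. Recently Tanisaki \cite{T} identified the Dolbeault
cohomology of every equivariant bundle with derived induction. The relation
between sheaves on $X$ and the polynomial calculus is also the subject of
lectures of \v S\v tov\'\i\v cek on joint work with \'O Buachalla and van
Roosmalen \cite{Sto}, and we claim no priority for the polynomial statement
(\ref{eq.poly}). What is new here is the treatment of arbitrary holomorphic
structures, with no equivariance and no algebraic presentation assumed.

Graveman, La Rue, MacArthur, Pesin and Wei \cite{GW} found infinitely many
inequivalent holomorphic structures on each line bundle over the quantum
projective line; see also \cite{BGK}. Aschieri, Khalkhali and Landi \cite{AKL}
prove that a polynomial bundle on that line splits if it is filtered by standard
line bundles. They leave the general splitting problem and a differential GAGA
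comparison open. Theorem \ref{thm.line} settles both for smooth bundles and
smooth gauge transformations.

The Dolbeault--Dirac operator has been conjectured to have compact resolvent for
all quantum irreducible flag varieties; see \cite{DOS,DG}. This was known in
special cases, including projective spaces \cite{DD,DOS} and the Lagrangian
Grassmannian of rank two \cite{Ma}. Spectral gaps for its twists are studied in
\cite{DOS2} by K\"ahler methods. Corollary \ref{cor.dirac} proves the conjecture.

Our homotopy is a quantitative version of the Casselman--Osborne lemma \cite{CO}.
The norms are those of Beurling--Fourier algebras \cite{FL}. Section \ref{s.AB}
adapts the classical method of correcting almost holomorphic sections of a high
power of a positive line bundle.

\section{The Dolbeault algebra of a quantum flag variety}\label{s.alg}

\subsection{Notation}

Let $\mathfrak g$ be the simple Lie algebra of $G$, with simple roots $\alpha_i$,
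positive root cone $Q^+$, Weyl vector $\rho$ and highest root $\tilde\alpha$.
Normalize $(\tilde\alpha,\tilde\alpha)=2$. The variety $G/P$ is determined by a
simple root $\alpha_s$ with coefficient one in $\tilde\alpha$; this root is long.
Let $\varpi$ be its fundamental weight, and put
$$
\ell(\beta)=(\beta,\varpi),\qquad |\mu|=(\mu,\tilde\alpha).
$$
Thus $\ell(\beta)$ is the coefficient of $\alpha_s$ in $\beta$, and lies in
$\{0,\pm1\}$ if $\beta$ is a root. Also $|n\varpi|=n$.

We use the conventions of \cite{KS} for $U=U_q(\mathfrak g)$:
$$
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\quad
\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,\quad E_i^*=K_iF_i,\quad K_i^*=K_i.
$$
The antipode is $\kappa$, and $\ad(u)x=u_{(1)}x\kappa(u_{(2)})$. Let $U_0$ be
generated by the $E_i,F_i,K_i^{\pm1}$ with $i\ne s$. Put $K=K_s$ and
$\Ul=U_0[K^{\pm1}]$, and let $\C_n$ be the one-dimensional $\Ul$-module of weight
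$n\varpi$.

Let $V_\mu$ be the simple unitary module of highest weight $\mu$. Matrix
coefficients $c_{f,v}$ identify $\cH=\cO(G_q)$ with
$\bigoplus_\mu V_\mu\otimes V_\mu^\vee$, and the action on $v$ makes $\cH$ a
$U$-module algebra. We write $v_0$ for a unit highest weight vector and
$f_0=\langle v_0,-\rangle$. Then $R_n=\{c_{f,v_0}\mid f\in V_{n\varpi}^\vee\}$.
We use the following known facts.
\begin{enumerate}
\item[(F1)] $B$ is the algebra of $U_0$-invariants in $\cH$, and $B_n$ is its
part of weight $n\varpi$. One has $B=\sum R_a^*R_b=\sum R_bR_a^*$ and
$1\in R_1^*R_1\cap R_1R_1^*$, so $B$ is strongly graded \cite{St,HK04,HK06}.
\item[(F2)] $R$ is noetherian and generated by $R_1$. The element
$r_0=c_{f_0,v_0}\in R_1$ is normal. The ring $R[r_0^{-1}]$ is a skew Laurent
extension of a quantum Schubert cell algebra, which is an iterated Ore extension
of $\C$, so it has finite global dimension \cite[\S9.1]{J}, \cite[Ch.~2]{Y}.
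\item[(F3)] Let $S^\pm=\bigoplus_jS^\pm_j$ be the subalgebras generated by
$\fu=\ad(U_0)(E_sK^{-1})$ and $\fu^-=\ad(U_0)F_s$ respectively. Multiplication
$S^-\otimes S^+\otimes\Ul\to U$ is bijective, and $S^\pm$ are Koszul with Hilbert
series $(1-t)^{-d}$ \cite{Zw,KT,T}.
\end{enumerate}

\subsection{The homogeneous coordinate ring}\label{ss.ring}

Write $\pi M$ for the image in $\QGr R$ of a graded module $M$, and $\cO=\pi R$.
The two lemmas below, and their proofs, remain valid with left and right
interchanged.

\begin{lemma}\label{lem.flat}
\begin{enumerate}
\item $B$ is a flat right $R$-module, and $B\otimes_R-$ kills finite dimensional
graded modules.
\item Every finitely generated graded $R$-module $M$ has a finite resolution by
finitely generated graded modules $P_j$ such that each $B\otimes_RP_j$ is
projective over $B$.
\end{enumerate}
\end{lemma}
\begin{pf}
(1) The tensor product of a lowest and a highest weight vector generates
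$V_{a\varpi}^\vee\otimes V_{b\varpi}$, so multiplication $R_a^*\otimes R_b\to B$
is injective. Hence $R_a^*R$ is a free right $R$-module. By (F1), $B$ is the
increasing union of these modules. The last assertion follows from
$1\in R_a^*R_a$.

(2) We use a standard Hopf algebra argument; compare \cite{BG}. The counit sends
$r_0$ to $1$, so the right $R$-module $\C_\varepsilon$ it defines is a module
over $R[r_0^{-1}]$. By (F2) it has finite flat dimension over $R$, and hence a
finite projective resolution $Q_\bullet$.

Let $N$ be a right $\cH$-module. The coproduct $R\to\cH\otimes R$ makes
$N\otimes Q_\bullet$ a resolution of the $R$-module $N$. Its terms are
projective, because $y\otimes r\mapsto yr_{(1)}\otimes r_{(2)}$ is an isomorphism
from a free module onto $N\otimes R$. Projection onto $U_0$-invariants splits
$B\subset\cH$ as a bimodule, so every right $B$-module $N$ is a summand of
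$N\otimes_B\cH$. Hence there is an $e$ such that
$\Tor^B_j(N,B\otimes_RM)=\Tor^R_j(N,M)=0$ for all $j>e$ and all $N$. Truncate a
free resolution of $M$ at its $e^{\rm th}$ syzygy $P_e$. Then $B\otimes_RP_e$ is
flat and finitely presented, so projective.
\end{pf}

\begin{lemma}\label{lem.acyclic}
Let $N$ be a bounded complex of graded $R$-modules whose terms are restrictions
of graded $B$-modules. Then the natural map
$H^i(N_n)\to\Hom_{D(\QGr R)}(\cO(-n),\pi N[i])$ is bijective.
\end{lemma}
\begin{pf}
We may suppose that $N$ is a single module. By \cite[Prop.~7.2]{AZ} the target
is $\varinjlim_k\Ext^i_R(R_{\ge k},N)_n$. Lemma \ref{lem.flat}(1) gives
$\Ext^\bullet_R(R/R_{\ge k},N)=\Ext^\bullet_B(B\otimes_RR/R_{\ge k},N)=0$, so
$R_{\ge k}$ may be replaced by $R$.
\end{pf}

\subsection{$(0,k)$-forms with values in line bundles}

Let $\Lambda_0=\C$, $\Lambda_1=\fu$, and
$\Lambda_2=\ker(\fu\otimes\fu\to S^+)$. For $k>2$ let
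$\Lambda_k=\bigcap_i\fu^{\otimes i}\otimes\Lambda_2\otimes\fu^{\otimes k-2-i}$.
These are $\Ul$-modules of dimension $\binom dk$, and we fix inner products on
them. For a $U$-module $N$ define a complex by
$$
C^k_n(N)=\Hom_{\Ul}(\Lambda_k\otimes\C_n,N),\qquad
(\db\phi)(x\otimes y)=q^n\,x\,\phi(y)\quad(x\in\fu).
$$
For $\phi\in C^j_m(N)$ and $\psi\in C^k_n(N')$ define
$\phi\psi\in C^{j+k}_{m+n}(N\otimes N')$ by
\begin{equation}\label{eq.product}
(\phi\psi)(y\otimes y')=q^{jn}\,\phi(y)\otimes\psi(y').
\end{equation}
This product is associative.

\begin{lemma}
$\db(\phi\psi)=(\db\phi)\psi+(-1)^j\phi\,\db\psi$.
\end{lemma}
\begin{pf}
The definition of $\fu$ gives $\Delta x=x\otimes1+x_{(-1)}\otimes x_{(0)}$ for
$x\in\fu$, with second term in $K^{-1}U_0\otimes\fu$. Put
$\Psi(x\otimes y)=\ad(x_{(-1)})y\otimes x_{(0)}$. Applying $\Delta$ to a
quadratic relation of $S^+$ and taking the part of bidegree $(1,1)$ shows that
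$\Psi=-1$ on $\Lambda_2$.

In $\db(\phi\psi)(x\otimes y\otimes y')$ the term $x\otimes1$ contributes
$(\db\phi)\psi$. The other term contributes
$q^{n+jn}\phi(x_{(-1)}y)\otimes x_{(0)}\psi(y')$. The map
$x\otimes y\mapsto x_{(-1)}y\otimes x_{(0)}$ is a composite of $j$ copies of
$\Psi$, so it acts on $\Lambda_{j+k+1}$ as $(-1)^j$.
\end{pf}

Thus $\cB=\bigoplus_n\cB_n$, where $\cB_n=C_n(\cH)$, is a differential graded
algebra with $\cB^0=B$ and $\db R=0$. Its subalgebra $\cA=\cB_0$ is the Dolbeault
algebra $\Omega^{0,\bullet}A$ of Heckenberger and Kolb; compare \cite{KT,T}.
Indeed, $\cA^1$ is the covariant first order calculus with tangent space
$\Ul E_s$, it generates $\cA$, and the ranks $\binom dk$ agree with those of the
universal prolongation \cite{HK06}.

Each $\cB^k$ is finitely generated and projective over $B$ on both sides. To see
this, note that $\Lambda_k$ is a summand of a finite dimensional $U$-module $V$.
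Elements of $\Hom_{U_0}(V,\cH)$ are uniquely of the form
$v\mapsto\sum c_{f_i,v}b_i$, and also of the form
$v\mapsto\sum b'_ic_{f_i,v}$, where $(f_i)$ is a basis of $V^\vee$ and
$b_i,b_i'\in B$. The coefficients are recovered by multiplying by the matrices
$\kappa^{\mp1}(c_{f_i,v_j})$.

\section{An estimate for the inverse of $\db$}\label{s.est}

\subsection{A substitute for Kostant's formula}

Classically the $\db$-Laplacian is a Casimir operator up to a constant
\cite{Ko}. We do not need a quantum version of this identity. It is enough to
show that a Casimir operator of order four is homotopic to a scalar by a homotopy
of order three. Constants denoted $C$ or $c$ are positive and independent of $n$
and $\mu$.

\begin{propos}\label{prop.est}
Suppose $n\ge0$ and $C_n(V_\mu)\ne0$. Then $|\mu|\ge n$. If $\mu=n\varpi$, the
complex $C_n(V_\mu)$ is $\C v_0$ in degree zero. Otherwise it has an operator
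$\sG$ of degree $-1$ such that
$$
\db\sG+\sG\db=1,\qquad \|\sG\|\le Cq^{-(n+|\mu|)/2},\qquad
\|\db\|\le Cq^{(n+|\mu|)/2}.
$$
\end{propos}

The proof occupies \S\S\ref{ss.filt}--\ref{ss.norms}.

\subsection{The order filtration and the Casimir element}\label{ss.filt}

Let $\cF_m\subset U$ be spanned by the products of elements of $U_0$ and at most
$m$ factors from $\{E_s,E_s^*,K\}$. Note that $K^{-1}$ is not allowed. We claim
that
\begin{equation}\label{eq.filt}
\cF_m=\bigoplus_{i+j\le l\le m}S^-_iS^+_jK^lU_0 .
\end{equation}
The inclusion $\supset$ holds because $\fu K$ and $\fu^-K$ lie in $\cF_1$. For
the other inclusion, observe that left multiplication by $U_0$ preserves the
right side, while $K$ and $E_s^*$ raise $m$ by one. So does $E_s\in\fu K$,
because
$$
[E_s,S_i^-]\subset S^-_{i-1}KU_0+S^-_{i-1}K^{-1}U_0 .
$$
This last inclusion holds because elements of $S_i^-$ are combinations of words
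in the $F$'s with $i$ letters $F_s$, and every such word lies in $S_i^-U_0$.

Let $z\in U$ be the quantum trace of $\mathcal R_{21}\mathcal R$ over
$V_{\tilde\alpha}$, where $\mathcal R$ is the universal $R$-matrix. It is central
and acts on a highest weight vector of weight $\mu$ as
$$
\chi_\mu=\sum_\beta q^{2(\beta,\mu+\rho)},
$$
where $\beta$ runs over the weights of $V_{\tilde\alpha}$ with multiplicity
\cite{ZGB}.

\begin{lemma}\label{lem.casimir}
$K^2z\in\cF_4$.
\end{lemma}
\begin{pf}
$\mathcal R$ is the product of the operator $q^{(\mathrm{wt},\mathrm{wt})}$ and a
sum of elements of $U^+_\gamma\otimes U^-_{-\gamma}$, $\gamma\in Q^+$
\cite[\S8.3]{KS}. Taking the trace shows that $z$ is a sum of elements of
$U^+_\gamma K_{2\beta+\gamma}U^-_{-\gamma}$, where $\beta$ and $\beta+\gamma$ are
weights of $V_{\tilde\alpha}$. Substitute $F_s=K^{-1}E_s^*$. The corresponding
term of $K^2z$ then has $\ell(\gamma)$ factors $E_s$, as many factors $E_s^*$,
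and $2+2\ell(\beta)\ge0$ factors $K$. The total is $2+2\ell(\beta+\gamma)\le4$.
\end{pf}

\subsection{A homotopy of order three}

To treat all $n$ at once, let $t$ be an indeterminate and make
$\Lambda_k[t^{\pm1}]$ a $\Ul$-module by multiplying the action of $K$ by $t$.
Define a complex of $U[t^{\pm1}]$-modules by
$$
\cM_k=U\otimes_{\Ul}\Lambda_k[t^{\pm1}]
     =S^-\otimes S^+\otimes\Lambda_k[t^{\pm1}],\qquad
\delta(u\otimes x\otimes y)=ux\otimes ty .
$$
Then $C_n(N)=\Hom_U(\cM/(t-q^n),N)$. By (\ref{eq.filt}),
$$
\cF_m\Lambda_k=\bigoplus_{i+j\le l\le m}S_i^-\otimes S_j^+\otimes\Lambda_kt^l .
$$
Put $\chi(t)=\sum_\beta q^{2(\beta,\rho)}t^{2\ell(\beta)}$, so that
$\chi(q^n)=\chi_{n\varpi}$, and let $\zeta=t^2(z-\chi(t))$.

\begin{lemma}\label{lem.homotopy}
There are $U[t^{\pm1}]$-linear maps $h:\cM_k\to\cM_{k+1}$ such that
$\delta h+h\delta=\zeta$ and $h(\Lambda_k)\subset\cF_3\Lambda_{k+1}$.
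\end{lemma}
\begin{pf}
The Koszul resolution $S^+\otimes\Lambda_\bullet\to\C$ has a contraction
$\sigma_0:S^+_j\otimes\Lambda_k\to S^+_{j-1}\otimes\Lambda_{k+1}$. By complete
reducibility we may take it to be $\Ul$-linear. The $\Ul[t^{\pm1}]$-linear map
$\sigma=t^{-1}(1\otimes\sigma_0)$ sends $\cF_m\Lambda_k$ to
$\cF_{m-1}\Lambda_{k+1}$, and $\delta\sigma$ is the identity on boundaries.

The only homology of $\cM$ is $H_0=S^-[t^{\pm1}]$. It is generated by a highest
weight vector on which $z$ acts as $\chi(t)$, so $\zeta$ kills it. Define $h$
recursively by
$$
h(y)=\sigma(\zeta y-h\delta y)\qquad(y\in\Lambda_k),
$$
and extend it $U[t^{\pm1}]$-linearly. By induction $\zeta y-h\delta y$ is a
boundary, so $\delta h+h\delta=\zeta$.

Lemma \ref{lem.casimir} gives $\zeta y\in\cF_4\Lambda_k$, since $t^2\chi(t)$ is a
polynomial of degree four. By induction
$h\delta y\in t\fu\,\cF_3\Lambda_k=\fu K\,\cF_3\Lambda_k\subset\cF_4\Lambda_k$.
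Hence $h(y)\in\cF_3\Lambda_{k+1}$.
\end{pf}

For every $n\in\Z$ the transpose $h'$ of $h$ on $C_n(V_\mu)$ therefore satisfies
\begin{equation}\label{eq.homotopy}
\db h'+h'\db=q^{2n}(\chi_\mu-\chi_{n\varpi}).
\end{equation}

\subsection{Proof of Proposition \ref{prop.est}}\label{ss.norms}

The weights of $\Lambda_k$ lie in $Q^+$ and have $\ell=k$. Since
$C_n(V_\mu)\neq0$, it follows that $\mu-n\varpi\in Q^+$, and so $|\mu|\ge n$.
If $\ell(\mu-n\varpi)=0$, then $C^k_n(V_\mu)=0$ for $k>0$ and every element of
$C^0_n(V_\mu)$ is killed by all the $E_i$. This is the case $\mu=n\varpi$. Assume
from now on that $\ell(\mu-n\varpi)\ge1$, and put $\tau=q^{(n+|\mu|)/2}\ge1$.

\smallskip\noindent\emph{The size of the homotopy.}
Let $W\subset V_\mu$ be spanned by the vectors $u\phi(y)$ with $u\in\cF_3$ and
$\phi\in C_n(V_\mu)$. It is a sum of quotients of the $\Ul$-modules
$S_i^-\otimes S_j^+\otimes\Lambda_k\otimes\C_n$ with $i+j\le3$. Its simple
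$U_0$-constituents therefore belong to a fixed finite set, so each element of
$U_0$ has uniformly bounded norm on $W$. The eigenvalues of $K$ on $W$ are $q^r$
with $|r-n|\le C$, so $K$ has norm at most $C\tau$ there.

Decompose $V_\mu$ orthogonally under the subalgebra generated by
$E_s,F_s,K^{\pm1}$. Let $v$ have weight $r$ in a summand of highest weight
$r+2j$. Since $\alpha_s$ is conjugate to $\tilde\alpha$, we have $r+2j\le|\mu|$.
Hence
$$
\|E_sv\|^2=q^r[j]_q[r+j+1]_q\|v\|^2\le Cq^{r+|\mu|}\|v\|^2 .
$$
Thus $E_s$ has norm at most $C\tau$ on $W$, and by taking adjoints on weight
spaces so does $E_s^*$. The operators $\db$ and $h'$ are given by fixed matrices
over $\cF_1$ and $\cF_3$ respectively. Therefore $\|\db\|\le C\tau$ and
$\|h'\|\le C\tau^3$.

\smallskip\noindent\emph{The size of the scalar.}
The function $f(x)=\sum_\beta q^{2(\beta,x)}$ is convex. Its derivative in the
direction $\alpha_i$ is
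$$
2\log q\sum_{(\beta,\alpha_i)>0}(\beta,\alpha_i)
\big(q^{2(\beta,x)}-q^{2(s_i\beta,x)}\big).
$$
At the dominant point $x=n\varpi+\rho$ every term is non-negative. When $i=s$,
the term $\beta=\alpha_s$ is at least $cq^{2n}$. Convexity now gives
$\chi_\mu-\chi_{n\varpi}\ge cq^{2n}$. Since $\chi_{n\varpi}\le Cq^{2n}$, we
deduce
$$
\chi_\mu-\chi_{n\varpi}\ge c'\chi_\mu\ge c'q^{2|\mu|}.
$$
So the scalar in (\ref{eq.homotopy}) is at least $c'\tau^4$. Let $\sG$ be $h'$
divided by that scalar. \hfill$\square$

\subsection{The Dolbeault--Dirac operator}

Give $\cA$ the inner product obtained from any inner products on the $\Lambda_k$
and the inner product $\mathbf h(f^*g)$ on $\cH$, where $\mathbf h$ is the Haar
state.

\begin{cor}\label{cor.dirac}
For $\mu\ne0$, the eigenvalues of $\mathsf D=\db+\db^\dagger$ on the
$\mu$-isotypic part of $\cA$ have absolute values between $cq^{|\mu|/2}$ and
$Cq^{|\mu|/2}$. Hence $\mathsf D$ has compact resolvent and
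$(A,L^2\cA,\mathsf D)$ is a spectral triple.
\end{cor}
\begin{pf}
By the orthogonality relations, $L^2\cA$ is the orthogonal sum of the finite
dimensional spaces $C_0(V_\mu)\otimes V_\mu^\vee$, and $\mathsf D$ acts on the
first factor. There we have
$$
\|x\|^2=\langle\sG x,\db^\dagger x\rangle+\langle\sG\db x,x\rangle
\le2\|\sG\|\,\|\mathsf Dx\|\,\|x\| .
$$
Proposition \ref{prop.est} gives both bounds. Finally, $[\db,a]$ is
multiplication by $\db a$, which is bounded, and
$[\db^\dagger,a]=-[\db,a^*]^\dagger$.
\end{pf}

Using $\mathbf h(gf^*)$ instead changes the inner product on $C_0(V_\mu)$ only
through the action of $K_{2\rho}$ on $\Lambda_\bullet$. So the corollary also
holds for the right action, and hence for $q<1$.

\section{Holomorphic sections of large twists}\label{s.AB}

\subsection{Smooth functions and smooth forms}\label{ss.smooth}

Put $w(\mu)=q^{|\mu|/2}$. If $V_\nu\subset V_\mu\otimes V_{\mu'}$, then
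$w(\nu)\le w(\mu)w(\mu')$. Let $V$ be a finite dimensional unitary $U$-module.
For $x=\sum x_\mu$ in
$V\otimes\cH=\bigoplus_\mu(V\otimes V_\mu)\otimes V_\mu^\vee$ and an integer
$t\ge0$, set
$$
\|x\|_t=\sum_\mu w(\mu)^t\|x_\mu\|_{\rm tr}.
$$
Here $\|\cdot\|_{\rm tr}$ is the projective tensor norm formed from the Hilbert
spaces $V\otimes V_\mu$ and $V_\mu^\vee$. We have
\begin{equation}\label{eq.submult}
\|xf\|_t\le\|x\|_t\|f\|_t\qquad(x\in V\otimes\cH,\ f\in\cH).
\end{equation}
It suffices to check this for $x=\eta\otimes\xi$ and $f=\eta'\otimes\xi'$.
Decompose $V_\mu\otimes V_{\mu'}$ orthogonally into simple modules. Then
$xf=\sum\eta_j\otimes\xi_j$, where $\eta_j$ and $\xi_j$ are the components of
$\eta\otimes\eta'$ and $\xi\otimes\xi'$, and the Cauchy--Schwarz inequality gives
(\ref{eq.submult}).

\begin{defin}
The algebra $\hH$ of {\sf smooth functions} is the completion of $\cH$ for the
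norms $\|\cdot\|_t$. We put $\hcB_n=C_n(\hH)$, $\hcB=\bigoplus_n\hcB_n$,
$\hB=\hcB^0$, $\hA=\hB_0$, and $\Omega^{0,\bullet}\hA=\hcA=\hcB_0$.
\end{defin}

Each element of $U$ acts on $V_\mu$ with norm bounded by a multiple of a power of
$w(\mu)$. So the $U$-action, the involution and the calculus extend by
continuity. The argument given for $\cB^k$ shows that $\hcB^k$ is finitely
generated and projective over $\hB$ on both sides. By Corollary \ref{cor.dirac},
$\hA$ consists of the $L^2$ functions in the domain of every power of
$\mathsf D$.

Norm $C_n(V\otimes\cH)=\bigoplus_\mu C_n(V\otimes V_\mu)\otimes V_\mu^\vee$ in
the same way. Up to constants depending only on $d$, the norm of $\phi$ is the
sum of the norms of its values on an orthonormal basis. Extend $\sG$ to this
space by decomposing each $V\otimes V_\mu$ into simple modules, with $\sG=0$ on
copies of $V_{n\varpi}$. Let $\Pi$ be the projection onto the contribution of
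those copies; it vanishes in positive degree.

\begin{lemma}\label{lem.smooth}
Let $n\ge0$, $\phi\in C_n(V\otimes\hH)$ and $\psi\in\hcA$. Then
$\db\sG+\sG\db=1-\Pi$, and
$$
\|\phi\psi\|_t\le C\|\phi\|_t\|\psi\|_t,\qquad
\|\sG\phi\|_t\le Cw(n\varpi)^{-1}\|\phi\|_t,\qquad
\|\sG\phi\|_{t+1}\le C_V\|\phi\|_t,
$$
where $C$ is independent of $V$ and $n$. In particular, the cohomology of both
$\cB_n$ and $\hcB_n$ is $R_n$ in degree zero.
\end{lemma}
\begin{pf}
The first inequality follows from (\ref{eq.submult}), because the power of $q$ in
(\ref{eq.product}) is $1$ when the right factor lies in $\hcA$. A constituent
$V_\nu$ of $V\otimes V_\mu$ that contributes to $C_n$ satisfies both
$w(\nu)\ge w(n\varpi)$ and $w(\mu)\le C_Vw(\nu)$. On it
$\|\sG\|\le Cw(\nu)^{-1}$ by Proposition \ref{prop.est}.
\end{pf}

\noindent{\bf Warning.}
Left multiplication by a $(0,1)$-form on $\hcB_n$ involves the factor $q^n$. This
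is the source of the difference between left and right modules.

\medskip
We norm matrices by the largest row sum of the norms of their entries.

\begin{lemma}\label{lem.neumann}
If $x$ is a square matrix over $\hA$ and $\|x\|_0<1$, then $\sum_kx^k$ converges
over $\hA$.
\end{lemma}
\begin{pf}
Suppose $\|x^k\|_t=O(\lambda^k)$ with $\lambda<1$. The Leibniz rule gives
$\|\db(x^k)\|_t=O(k\lambda^k)$. Since $x^k=\Pi x^k+\sG\db(x^k)$ and $\Pi x^k$ is
constant, $\|x^k\|_{t+1}=O(k\lambda^k)$. By induction on $t$ the powers of $x$
decay exponentially in every norm.
\end{pf}

\subsection{Analogues of Theorems A and B}

For a cohesive left module $(\cE,D)$ put $\cE(n)=\hcB_n\otimes_{\hcA}\cE$. We
call the complex $E^\bullet=\cE/\hcA^{>0}\cE$ its {\sf complex of generators}.
Since $\hcB$ is strongly graded, $y\mapsto(\phi\mapsto\phi y)$ identifies
\begin{equation}\label{eq.hom}
H^i(\cE(n))\cong\Hom_\sP(\hcB_{-n},\cE[i]).
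\end{equation}

\begin{propos}\label{prop.AB}
Suppose $E^i=0$ for $i>b$. For all sufficiently large $n$:
\begin{enumerate}
\item $H^i(\cE(n))=0$ for $i>b$;
\item there is a morphism $\hcB_{-n}^{\oplus m}[-b]\to\cE$ of differential graded
modules, for some $m$, that induces a surjection $\hB_{-n}^{\oplus m}\to E^b$.
\end{enumerate}
\end{propos}
\begin{pf}
Write $\cE$ as the module of row vectors $\hcA^rp$. Here $p$ is a block diagonal
idempotent over $\hA$ whose block $p_i$ represents $E^i$. There is a matrix
$\omega$ over $\hcA$ such that
$$
Dx=(\db x)p+\tilde x\omega ,
$$
where the tilde changes the sign of forms of odd degree. The same formula gives
the differential of
$$
Y=C_n(V\otimes\hH)\otimes_{\hcA}\cE=C_n(V\otimes\hH)^rp .
$$
Put $\sG_px=(\sG x)p$. Using $\db x=(\db x)p+\tilde x\,\db p$ we find
$$
(D\sG_p+\sG_pD)x=x-(\Pi x)p+\sN x,\qquad
\sN x=\widetilde{\sG x}\big((\db p)p+p\omega\big)
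      +\big(\sG(\tilde x(\omega-\db p))\big)p .
$$
By Lemma \ref{lem.smooth}, $\|\sN x\|_0\le\frac12\|x\|_0$ once $n$ exceeds a
bound that is independent of $V$. Also $\|\sN x\|_{t+1}\le C_{V,t}\|x\|_t$. So
for $x\in Y$ the equation $y=x-\sN y$ has a unique solution in the
$\|\cdot\|_0$-completion, and by induction on $t$ this solution is smooth. Thus
$1+\sN$ is bijective on $Y$, and its inverse has $\|\cdot\|_0$-norm at most $2$.

In total degree greater than $b$ every entry of $x$ is a form of positive degree,
so $\Pi x=0$. In those degrees $1+\sN=D\sG_p+\sG_pD$ commutes with $D$. Hence
\begin{equation}\label{eq.solve}
x=D\,\sG_p(1+\sN)^{-1}x\qquad\hbox{if $Dx=0$ and $\deg x>b$.}
\end{equation}
Taking $V=\C$ proves (1).

For (2) take $V=V_{n\varpi}$. This lets us correct all the sections in $R_n$ at
once, with no loss depending on $\dim R_n$. The element $v_0\otimes1$ of
$C^0_n(V\otimes\hH)$ is closed and has norm $1$. Let $x_0=v_0\otimes p_b$, a
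matrix whose rows lie in $Y^b$. Then $\|Dx_0\|_0$ is bounded independently of
$n$. By (\ref{eq.solve}) the rows of
$$
x=x_0-\sG_p(1+\sN)^{-1}Dx_0
$$
are closed, and $\|x-x_0\|_0\le Cw(n\varpi)^{-1}$.

Let $x'$ be the component of $x$ of form degree zero, and put
$T=p_b\,(f_0\otimes1)(x')$. This is a matrix over $\hA$ with $T=p_bTp_b$. Since
$f_0\otimes1$ is contractive, $\|T-p_b\|_0<1$ for large $n$. By Lemma
\ref{lem.neumann} there is a matrix $T'$ over $\hA$ with $T'T=p_b$.

Finally, let $(f_j)$ be dual to an orthonormal weight basis of $V$, and define
$$
\iota_j:V\otimes\hH\to\hH,\qquad\iota_j(v\otimes g)=c_{f_j,v}\,g .
$$
These maps are $U$-linear and right $\hH$-linear, so the rows of the $\iota_j(x)$
are closed elements of $\cE(n)$ of degree $b$. Unitarity gives
$\sum_jc_{f_j,v_0}^*\iota_j=f_0\otimes1$. Therefore
$$
p_b=\sum_jT'p_b\,c_{f_j,v_0}^*\,\iota_j(x').
$$
As $c_{f_j,v_0}^*\in B_{-n}$, the morphism defined by these rows is surjective on
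$E^b$.
\end{pf}

\section{Comparison with noncommutative projective algebraic geometry}
\label{s.gaga}

\subsection{Line bundles generate}

\begin{propos}\label{prop.generate}
Every cohesive module is a direct summand, in $\sP$, of an object of the
triangulated subcategory generated by the $\hcB_n$. This holds on either side.
\end{propos}
\begin{pf}
Let $\cE$ be a left module with generators in degrees $[a,b]$. Let $\cE'$ be the
cone of the morphism in Proposition \ref{prop.AB}(2), with generators
$E'^\bullet$. The map $E'^{b-1}\to E'^b$ is onto, so
$E'^\bullet=E''\oplus Q\oplus E'^b$ with $Q\subset E'^{b-1}$ mapping
isomorphically to $E'^b$. Consider the $\hcA$-linear map
$$
\hcA\otimes_{\hA}(E''\oplus Q[-1])\to\cE'/\hcA Q
$$
given by the inclusion on $E''$ and by $D$ on $Q$. It is an isomorphism modulo
the nilpotent ideal $\hcA^{>0}$ and its target is projective, so it is an
isomorphism. Hence $\hcA Q\oplus D(\hcA Q)$ is a contractible submodule of
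$\cE'$, and the quotient is cohesive with generators $E''$. So $\cE'$ is homotopy
equivalent to a module generated in degrees $\le b-1$.

Repeating this we obtain a triangle $\mathcal L\to\cE\to\cE''\to$, in which
$\mathcal L$ is built from line bundles and $\cE''$ is generated in degrees
$\le a-d-1$. Since there are no forms of degree greater than $d$, the module
$\cE''$ vanishes in degrees $\ge a$. The map $\cE\to\cE''$ is therefore zero, so
$\cE$ is a summand of $\mathcal L$.

The functor $\Hom_{\hcA}(-,\hcA)$ is a duality between left and right cohesive
modules that sends $\hcB_n$ to $\hcB_{-n}$. This gives the result for right
modules.
\end{pf}

\subsection{The Dolbeault resolution of a sheaf}

Since $\db R=0$, the differential of $\hcB$ is $R$-linear on both sides. Note
also that $\Tor^R_j(\hB,M)=\Tor^B_j(\hB,B\otimes_RM)$. So these groups depend
only on $\pi M$, and they vanish for $j>0$ when $B\otimes_RM$ is projective.

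\begin{lemma}\label{lem.dolb}
Let $M$ be a finitely generated graded module with $\Tor^R_j(\hB,M)=0$ for $j>0$.
Then $\pi M\to\pi(\hcB\otimes_RM)$ is a quasi-isomorphism.
\end{lemma}
\begin{pf}
Let $P_\bullet\to M$ be a resolution by finitely generated graded free modules.
Since $\hcB^k$ is projective over $\hB$, the complex $\hcB^k\otimes_RP_\bullet$
resolves $\hcB^k\otimes_RM$. So $\hcB\otimes_RM$ has the cohomology of the total
complex of $\hcB\otimes_RP_\bullet$. In non-negative cohomological degrees only
$P_0,\dots,P_{d+1}$ are involved. For these $j$ and for $n\gg0$, Lemma
\ref{lem.smooth} says that $(P_j)_n\to(\hcB\otimes_RP_j)_n$ is a
quasi-isomorphism. Hence so is $M_n\to(\hcB\otimes_RM)_n$.
\end{pf}

The same proof works for $\cB$, where the hypothesis on $\Tor$ is automatic. With
Lemma \ref{lem.acyclic} it gives, for every finitely generated $M$,
\begin{equation}\label{eq.poly}
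H^i(X,\pi M)\cong H^i\big((B\otimes_RM)_0,\db\otimes1\big).
\end{equation}
This is the relation asked for in \cite[\S4.3]{BS}. In particular
$H^i(X,\cO(n))=H^i(\cB_n)$. This space is finite dimensional for every $n\in\Z$,
because the scalar in (\ref{eq.homotopy}) vanishes for only finitely many $\mu$.

\subsection{The derived equivalence}

\begin{pf}[Proof of Theorem \ref{thm.main}]
Define an exact functor $\Gamma:\sP\to D^b(\QGr R)$ by
$$
\Gamma\cE=\pi(\hcB\otimes_{\hcA}\cE)=\pi\Big(\bigoplus_n\cE(n)\Big).
$$
Lemma \ref{lem.smooth} gives $\Gamma\hcB_n\cong\cO(n)$. By (\ref{eq.hom}) and
Lemma \ref{lem.acyclic}, the map
$$
\Gamma:\Hom_\sP(\hcB_{-n},\cE[i])\to\Hom(\cO(-n),\Gamma\cE[i])
$$
is bijective for all $n$, $i$ and $\cE$. Proposition \ref{prop.generate} now shows
that $\Gamma$ is fully faithful. It also shows that $\Gamma\cE$ has coherent
cohomology, and such complexes form $D^b(\qgr R)$ because $R$ is noetherian.

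Let $M$ be finitely generated, and let $P_\bullet\to M$ be a resolution as in
Lemma \ref{lem.flat}(2). Then
$$
\cE_M=\mathrm{Tot}(\hcB\otimes_RP_\bullet)_0
$$
is cohesive. By the strong grading and Lemma \ref{lem.dolb}, applied to each
$P_j$, we have $\Gamma\cE_M\cong\pi M$. The essential image of $\Gamma$ is a
triangulated subcategory containing $\qgr R$, so it is all of $D^b(\qgr R)$.
Every ingredient of this argument holds on both sides.
\end{pf}

\subsection{Holomorphic modules}

The next lemma is a case of a construction of Block \cite{Bl}.

\begin{lemma}\label{lem.lift}
Let $(E,\nb)$ be a holomorphic module and $\epsilon:P^\bullet\to E$ a finite
resolution by finitely generated projectives. There is a cohesive module $\cE$
with generators $P^\bullet$ such that $\epsilon:\cE\to\hcA\otimes_{\hA}E$ is a
chain map. For every cohesive $\cE'$, the map $\Hom_{\hcA}(\cE',\epsilon)$ is a
quasi-isomorphism.
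\end{lemma}
\begin{pf}
Let $Z=\ker(P^\bullet\to E)$. Since $\hcA^k$ is flat, the complex
$\Hom_{\hA}(Q^\bullet,\hcA^k\otimes_{\hA}Z)$ is acyclic for every bounded complex
$Q^\bullet$ of projectives.

By projectivity there is a degree one operator $D$ on
$\hcA\otimes_{\hA}P^\bullet$ that obeys the Leibniz rule, lifts the differential
of $P^\bullet$, and satisfies $\epsilon D=\nb\epsilon$. Then $D^2$ is
$\hcA$-linear, takes values in $\hcA\otimes Z$, and raises form degree by at
least some $k\ge1$. Since $D$ commutes with $D^2$, the part of $D^2$ of form
degree $k$ is a cycle in $\Hom_{\hA}(P^\bullet,\hcA^k\otimes Z)$. It is therefore
the boundary of some $\eta$, and $(D-\eta)^2$ raises form degree by at least
$k+1$. After at most $d$ such corrections $D^2=0$. Filtering
$\Hom_{\hcA}(\cE',\ker\epsilon)$ by form degree proves the last assertion.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm.modules}]
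Lift $E$ to $\cE$ by Lemma \ref{lem.lift}. Then $H^i(\cE(n))=H^i(E(n),\nb)$, so
Proposition \ref{prop.AB} with $b=0$ gives (1). Hence
$\Gamma\cE\cong\Gamma_*E$, and Theorem \ref{thm.main} gives the first part of
(2). Finite dimensionality holds for line bundles, so it holds in general by
Proposition \ref{prop.generate}.

Let $\cE'$ lift another coherent module $E'$. By Lemma \ref{lem.lift},
$$
\Hom_\sP(\cE',\cE)=H^0\Hom_{\hcA}(\cE',\hcA\otimes E).
$$
The complex on the right is zero in negative degrees. Its cycles of degree zero
are the maps $P'^0\to E$ that factor through a holomorphic map $E'\to E$. So
$\Gamma_*$ is fully faithful.

If $\Gamma_*E=\pi M$, then $\cE\cong\cE_M$ in $\sP$. Their complexes of
generators are then homotopy equivalent, so $\Tor^R_j(\hB,M)_0=0$ for $j>0$. The
other graded pieces vanish by the strong grading. Conversely, suppose these
$\Tor$ groups vanish. The generators of $\cE_M$ then resolve
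$E=(\hB\otimes_RM)_0$, so $E$ is coherent, and $\Gamma_*E\cong\pi M$ by Lemma
\ref{lem.dolb}.
\end{pf}

\section{Examples and a question}

\subsection{$\theta$-deformed projective spaces}\label{ss.theta}

Now let $q=1$, so that $\fu$ is the nilradical of the Lie algebra of $P$ and
$\Lambda_k$ is its exterior power. Let $\theta$ be a real alternating form on the
weight lattice. For weight vectors $f,f'$, multiply the product
$c_{f,v}c_{f',v'}$ in $\cH=\cO(G)$ by
$e^{\mathrm i\theta(\mathrm{wt}f,\mathrm{wt}f')}$. This twists $R$, $B$ and
$\cB$, and leaves the $U$-action and $\db$ unchanged. Use the weight
$w(\mu)=(1+|\mu|)^{1/2}$. Then $\hA$ is the usual $\theta$-deformation of
$C^\infty(G/P)$.

For $G/P=\C\PP^n$ this gives the calculi on $\C\PP^n_\theta$ of
\cite[\S7.2]{BS}. The ring $R_\theta$ used there is a Zhang twist of our $R$, so
it has the same category of sheaves \cite{Z}.

\begin{theorem}
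Theorems \ref{thm.main} and \ref{thm.modules} hold for these algebras, on both
sides. Holomorphic vector bundles correspond exactly to locally free sheaves,
that is, to those $\pi M$ for which $\Ext^i_R(M,R)$ is finite dimensional for all
$i>0$.
\end{theorem}
\begin{pf}
We list the changes needed in the proofs.

The commutative rings $R$ and $B$ are noetherian, and $B$ is the coordinate ring
of a smooth affine variety. Twisting preserves the category of weight-graded
modules \cite{Z}. For a grading by a lattice, noetherianity and finiteness of
global dimension can be tested on graded modules \cite{NV}. So the twisted $R$ is
noetherian and the twisted $B$ has finite global dimension. The proof of Lemma
\ref{lem.flat}(1) is unchanged, and part (2) follows.

Proposition \ref{prop.est} is replaced by Kostant's formula \cite{Ko}. The
Laplacian $\Box$ on $C_n(V_\mu)$ is a fixed positive multiple of
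$(\beta,\mu+n\varpi+2\rho)$, where $\beta=\mu-n\varpi$. If $n\ge0$,
$C_n(V_\mu)\neq0$ and $\mu\ne n\varpi$, then $\beta\in Q^+$ and $\ell(\beta)\ge1$
as before. So this number is at least $n+2(\beta,\rho)\ge c(1+|\mu|)$. Hence
$\sG=\db^\dagger\Box^{-1}$ satisfies $\|\sG\|\le Cw(\mu)^{-1}$, which is all that
Lemma \ref{lem.smooth} uses. For any fixed $n$, $\Box$ vanishes for only finitely
many $\mu$.

In the proof of (\ref{eq.submult}) the twist applies a unitary operator to
$\xi\otimes\xi'$, which does not affect the estimate. The identity
$\sum c_{f_j,v_0}^*c_{f_j,v}=f_0(v)$ survives because the two factors have
opposite weights. The remaining arguments are unchanged. Passing to opposite
algebras replaces $\theta$ by $-\theta$, so they apply on both sides.

Let $E$ be a holomorphic vector bundle with $\Gamma_*E=\pi M$. Proposition
\ref{prop.AB}, applied to the dual right module, gives
$\Ext^i(\pi M,\cO(n))=0$ for $i>0$ and $n\gg0$. Computing with a free resolution
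of $M$ identifies this group with $\Ext^i_R(M,R)_n$ for $n\gg0$. So $\pi M$ is
locally free. Conversely, if $\pi M$ is locally free, then
$\Ext^i_B(B\otimes_RM,B)=\Ext^i_R(M,R)\otimes_RB=0$ for $i>0$. By Lemma
\ref{lem.flat}(2), $B\otimes_RM$ is then projective.
\end{pf}

\subsection{The quantum projective line}\label{ss.line}

Return to $q>1$, take $\mathfrak g=\mathfrak{sl}_2$, and put $\nu=q^{-1}$. Then
$B=\cO(\mathrm{SU}_\nu(2))$ is generated by the entries of the unitary matrix
$\left(\begin{smallmatrix}a&-\nu c^*\\c&a^*\end{smallmatrix}\right)$, and
$R=\C\langle a,c\rangle/(ac-\nu ca)$. Left modules with $0<\nu<1$ are the setting
of \cite{KLS,AKL}.

By \cite{Z}, $\qgr R\simeq\mathrm{coh}\,\PP^1$. So every object is uniquely a sum
of line bundles and indecomposable torsion sheaves. The simple objects are
$\pi(R/R(a-\lambda c))$ for $\lambda\in\C$, and $\pi(R/Rc)$, which we call the
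point $\infty$. The degree shift multiplies $\lambda$ by a power of $\nu$.

\begin{theorem}\label{thm.line}
\begin{enumerate}
\item Coherent holomorphic left $\hA$-modules form a category equivalent to
$\qgr R$. The vector bundles correspond to the sheaves with no torsion at
$\infty$.
\item Every holomorphic vector bundle is uniquely a finite direct sum of standard
line bundles $\hB_n$ and bundles $T_{\lambda,m}$, with $\lambda\in\C$ and
$m\ge1$. Here $T_{\lambda,m}$ corresponds to the indecomposable sheaf of length
$m$ at $\lambda$.
\item Up to gauge equivalence, the holomorphic structures on the module $\hB_n$
are exactly
$$
\hB_{n-k}\oplus T_{\lambda_1,m_1}\oplus\dots\oplus T_{\lambda_r,m_r},
\qquad k=m_1+\dots+m_r\ge0 .
$$
They are thus in bijection with the conjugacy classes of square complex matrices
of all sizes $k\ge0$.
\end{enumerate}
\end{theorem}
\begin{pf}
Entries of the unitary matrix have norm $1$, so $\|\nu^2cc^*\|_0\le\nu<1$. By
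Lemma \ref{lem.neumann}, $aa^*=1-\nu^2cc^*$ is invertible in $\hA$. Put
$a'=a^*(aa^*)^{-1}$. Then $aa'=1$ and $ca'=\nu a'c$, so
$$
(ca')^k=\nu^{k(k+1)/2}a'^kc^k .
$$
Hence $\sum\lambda^k(ca')^k$ converges in every norm, and
$(a-\lambda c)a'=1-\lambda ca'$ is invertible. Right multiplication by
$a-\lambda c$ on $\hB$ is therefore a split injection.

The $C^*$-norm is at most $\|\cdot\|_0$, so $\hB$ embeds in
$C(\mathrm{SU}_\nu(2))$. In the standard faithful representation on
$\ell^2(\mathbb N\times\Z)$ the operator $c$ has dense range. Hence right
multiplication by $c^m$ on $\hB$ is injective. It is not split, because the
counit extends to $\hB$ and kills $c$.

It follows that $\Tor^R_j(\hB,-)$ vanishes for $j>0$ on simple objects, and so on
all of $\qgr R$. Torsion sheaves supported away from $\infty$ give iterated
extensions of projective modules, which are projective. The sheaves
$\pi(R/Rc^m)$ do not give projective modules. Theorem \ref{thm.modules} now gives
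(1) and (2).

For every $n$ and $\lambda$ there is an exact sequence
$0\to\hB_{n-1}\to\hB_n\to T_{\lambda,1}\to0$, and it splits as a sequence of
modules. So each bundle in (3) has underlying module $\hB_n$. The same sequence
shows that $T_{\lambda,m}$ has rank zero, where rank means the dimension of the
fibre at the counit. A holomorphic structure on $\hB_n$ therefore has exactly one
line bundle summand. To determine its degree we need the modules $\hB_n$ to be
pairwise non-isomorphic. An isomorphism $\hB_m\cong\hB_n$ with $m<n$ would give
$\hB_m\cong\hB_m\oplus T$ with $T\ne0$. This is impossible, because $\hA$ embeds
in the unitization of the compact operators and so is stably finite.
\end{pf}

In particular, every holomorphic vector bundle of positive rank is a direct sum
of holomorphic bundles of rank one. A non-standard structure on a line bundle is
a standard line bundle of lower degree together with a torsion sheaf.

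\medskip\noindent{\bf Warning.}
Theorem \ref{thm.modules} fails for right modules. Left multiplication by $a$ is
a split surjection $\hB_0\to\hB_1$, so its kernel $T'$ is a holomorphic right
vector bundle. For every $n\ge0$ the long exact sequence gives $H^0(T'(n))=0$ and
$H^1(T'(n))=R_{n+1}/aR_n\cong\C$. Under Theorem \ref{thm.main}, $T'$ corresponds
to a point placed in cohomological degree one.

\subsection{A question}\label{ss.question}

Suppose $q>1$ and $d\ge2$. Is $\hB\otimes_R-$ exact on graded $R$-modules? By
Theorem \ref{thm.modules}, this holds if and only if $\Gamma_*$ is an equivalence
from coherent holomorphic left modules onto the whole of $\qgr R$. The classical
counterpart is Malgrange's theorem that smooth functions are flat over analytic
functions. None of the results above depends on the answer.

\end{document}
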